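\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmx}{\bf Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Wloc}{W^c_{\rm loc}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Holomorphic models on center manifolds]{Holomorphic models on center manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Lyubich, Radu, and Tanase: if a biholomorphic germ of $(\C^n,0)$ has a single neutral eigenvalue, then its restriction to any $C^1$ local center manifold is quasiconformally conjugate to a holomorphic germ of $(\C,0)$ with that eigenvalue as multiplier. The invariant Beltrami coefficient is obtained by restricting to the center manifold a $(1,0)$-form which the germ preserves up to a factor.
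\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a biholomorphic germ $f$ of $(\C^2,0)$ whose derivative at the origin has a neutral eigenvalue $\lambda$, $|\lambda|=1$, and an attracting eigenvalue $\mu$, $|\mu|<1$. Such a germ is called {\it semi-neutral}. By a {\it local center manifold} we mean a real $C^1$ surface $\Wloc$ through $0$, tangent there to the eigenspace of $\lambda$, such that $f$ maps a neighborhood of $0$ in $\Wloc$ into $\Wloc$. Center manifolds always exist \cite{HPS}, but they need not be unique and they need not be complex curves. Lyubich, Radu, and Tanase discovered that the dynamics on them nevertheless has a holomorphic model.

\begin{thmx}[\cite{LRT}]\label{thm:A}
Let $\Wloc$ be any $C^1$ local center manifold of a semi-neutral germ $f$ of $(\C^2,0)$ with neutral eigenvalue $\lambda$. Then $0$ has neighborhoods $W,W'$ in $\Wloc$ and $\Omega,\Omega'$ in $\C$ for which $f:W\to W'$ is quasiconformally conjugate to a biholomorphism $h:(\Omega,0)\to(\Omega',0)$ of the form $h(z)=\lambda z+\bigO(z^2)$.

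Furthermore, the interior relative to $\Wloc$ of the set
\[
\Lambda=\{p\in W: f^{-k}(p)\in W \text{ for all } k\geq 0\}
\]
is a complex curve (possibly empty), on which the conjugacy is holomorphic.
\end{thmx}

Quasiconformality on $\Wloc$ refers to a $C^1$ chart; near $0$ it does not depend on the chart. In \cite{LRT} the theorem serves to carry P\'erez-Marco's theory of hedgehogs \cite{PM} over to $\C^2$. It has a counterpart in every dimension, where repelling eigenvalues are also allowed.

\begin{thmx}[{\cite[Section 6]{LRT}}]\label{thm:B}
Let $f$ be a biholomorphic germ of $(\C^n,0)$ such that exactly one eigenvalue $\lambda$ of $df_0$, counted with multiplicity, has modulus $1$. Then the conclusions of Theorem \ref{thm:A} hold for every $C^1$ local center manifold of $f$, with $\Lambda$ replaced by
\[
Z=\{p\in W: f^{k}(p)\in W \text{ for all } k\in\mathbb{Z}\}.
\]
If the other eigenvalues are all attracting, they hold with $\Lambda$ itself.
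\end{thmx}

The only earlier proof that we know is the original one. It starts by integrating the conformal structure which the Euclidean metric induces on $\Wloc$. This structure is not invariant, and cone fields are used to show that the defect at a point is exponentially small in the time its backward orbit spends near $0$. Multiplying dilatations along orbits then shows that the iterates are uniformly quasiconformal, and an invariant Beltrami coefficient is assembled according to escape times. Finally, the equality $h'(0)=\lambda$ is deduced from the extension of Naishul's theorem in \cite{GLP}, or from the hedgehogs of \cite{FLRT} and prime ends.

We choose a conformal structure which is invariant from the start. A contraction argument gives a form $\omega=dx+a\,dy$, with $|a|\leq 1$, such that $f^*\omega$ is a multiple of $\omega$. On the center manifold $y=\varphi(x)$ this form is proportional to $dx+\sigma\,d\bar x$, where
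\[
\sigma=\frac{a\,\dbar\varphi}{1+a\,\partial\varphi}.
\]
Thus $\sigma$ is an invariant Beltrami coefficient, and the theorem can be read off from the factor $\dbar\varphi$. It is small, so $\sigma$ can be integrated. It tends to $0$ at the origin, which gives $h'(0)=\lambda$ by rescaling. It vanishes over $\Lambda$, which gives the last assertion. We never estimate the dilatation of an iterate, and we need neither Naishul's theorem nor hedgehogs. Beyond calculus and the contraction principle, the proof uses only the Measurable Riemann Mapping Theorem, as stated in Theorem \ref{thm:MRMT}.

Several ingredients are borrowed. The plan of integrating an invariant Beltrami coefficient is that of \cite{LRT}, following Sullivan \cite{Su}. The fact that $\Wloc$ has complex tangent planes along $\Lambda$ is also from \cite{LRT}; here it is derived from the chain rule. The construction of $\omega$ is an instance of the invariant section argument of \cite{HPS}. Its kernel is a locally invariant extension of the strong stable direction, a standard object in the theory of dominated splittings (see e.g. \cite{CP}). Complex structures transverse to stable foliations appear, for compact manifolds, in the work of Ghys \cite{Gh} and of Xu and Zhang \cite{XZ}. Our contribution is to notice that restricting $\omega$ to $\Wloc$ makes the estimates of \cite{LRT} unnecessary.

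Section \ref{sec:form} contains two lemmas, from which Theorem \ref{thm:A} is deduced in Section \ref{sec:qc}. As a by-product, the conjugacy in Theorem \ref{thm:A} can be taken to be a $C^1$ diffeomorphism when $\Wloc$ is $C^2$ (Remark \ref{rem:smooth}). Theorem \ref{thm:B} is proved in Section \ref{sec:Cn}.

\section{An invariant form and the center manifold}\label{sec:form}

Choose linear coordinates $(x,y)$ in which $df_0=\diag(\lambda,\mu)$, and fix a number $\rho$ with $|\mu|<\rho<1$. Take an injective representative $f=(f_1,f_2)$ of the germ and write
\[
df_1=\alpha\,dx+\beta\,dy,\qquad df_2=\gamma\,dx+\delta\,dy.
\]
At the origin, $(\alpha,\beta,\gamma,\delta)=(\lambda,0,0,\mu)$.

\begin{lemma}\label{lem:form}
There exist a ball $B$ centered at $0$, a Borel function $a:\C^2\to\overline{\D}$, and a function $c:B\to\C$ such that the form $\omega=dx+a\,dy$ satisfies $f^*\omega=c\,\omega$ at every point of $B$.
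\end{lemma}

\begin{proof}
We have $f^*\omega=\big(\alpha+(a\circ f)\gamma\big)dx+\big(\beta+(a\circ f)\delta\big)dy$, so it suffices to solve
\begin{equation}\label{eq:a}
a(p)=m_p\big(a(f(p))\big)\ \text{ for } p\in B,\qquad\text{where }\ m_p(t)=\frac{\beta(p)+t\,\delta(p)}{\alpha(p)+t\,\gamma(p)}.
\end{equation}
Since $m_0(t)=t\mu/\lambda$, we can choose $B$ so that for all $p\in B$ and $t\in\overline{\D}$ the denominator is nonzero, $|m_p(t)|\leq\rho$, and $|m_p'(t)|\leq\rho$. Define $Ta(p)=m_p(a(f(p)))$ for $p\in B$, and $Ta(p)=0$ otherwise. Then $T$ is a $\rho$-contraction of the space of Borel functions $\C^2\to\overline{\D}$, which is complete for the supremum distance. Its fixed point solves \eqref{eq:a}.
\end{proof}

Near the origin, $\Wloc$ is parametrized by $\Phi(x)=(x,\varphi(x))$, where $\varphi$ is a $C^1$ function on a disk $D\subset\C$ centered at $0$, with $\varphi(0)=0$ and $d\varphi_0=0$. In this chart $f$ becomes the $C^1$ map $g=f_1\circ\Phi$. Indeed, near $0$ we have
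\begin{equation}\label{eq:g}
f\circ\Phi=\Phi\circ g,\qquad g(x)=\lambda x+o(|x|).
\end{equation}
Write $\partial=\partial/\partial x$ and $\dbar=\partial/\partial\bar x$. The continuous function $v=\dbar\varphi$ measures the failure of $\Wloc$ to be a complex curve.

\begin{lemma}\label{lem:v}
For all $x$ close to $0$ we have $|v(g(x))|\leq\rho\,|v(x)|$.
\end{lemma}

\begin{proof}
Apply $\dbar$ to the identities $g=f_1\circ\Phi$ and $\varphi\circ g=f_2\circ\Phi$. As $f$ is holomorphic, we get
\[
\dbar g=(\beta\circ\Phi)\,v,\qquad (\partial\varphi\circ g)\,\dbar g+(v\circ g)\,\overline{\partial g}=(\delta\circ\Phi)\,v.
\]
Hence
\begin{equation}\label{eq:N}
v\circ g=Nv,\qquad\text{where }\ N=\frac{\delta\circ\Phi-(\partial\varphi\circ g)(\beta\circ\Phi)}{\overline{\partial g}}.
\end{equation}
The function $N$ is continuous near $0$, and $|N(0)|=|\mu/\bar\lambda|<\rho$.
\end{proof}

\section{The quasiconformal conjugacy}\label{sec:qc}

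\subsection{Preliminaries}
Quasiconformal maps are differentiable almost everywhere. The Beltrami equation $\dbar\psi=\sigma\,\partial\psi$ for such a map says that $d\psi$ is almost everywhere a complex multiple of $dx+\sigma\,d\bar x$. We use the Measurable Riemann Mapping Theorem in the following classical form.

\begin{thm}[{\cite{AB}, \cite[Chapter 5]{AIM}}]\label{thm:MRMT}
Let $\sigma:\C\to\C$ be measurable, with $|\sigma|\leq 1/2$.
\begin{itemize}
\item[a)] The equation $\dbar\psi=\sigma\,\partial\psi$ is satisfied by a unique quasiconformal homeomorphism $\psi=\psi^\sigma$ of $\C$ fixing $0$ and $1$.
\item[b)] If a quasiconformal map $\xi$ on an open set $U$ satisfies the same equation there, then $\xi\circ\psi^{-1}$ is holomorphic on $\psi(U)$. In particular, $\psi$ is holomorphic on any open set where $\sigma=0$.
\item[c)] If $\sigma_j$ are measurable, $|\sigma_j|\leq 1/2$, and $\sigma_j\to0$ pointwise, then $\psi^{\sigma_j}$ tends to the identity uniformly on compact sets.
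\end{itemize}
\end{thm}

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:proof}
Shrink $D$ so that $|\partial\varphi|\leq 1/3$ and $|v|\leq 1/3$ on $D$. Since $g$ is $C^1$ and $dg_0$ is a rotation, $g$ maps a small disk $U\subset D$ centered at $0$ diffeomorphically and quasiconformally onto an open set $U'\subset D$. We take $U$ so small that $\Phi(U)\subset B$ and that \eqref{eq:g} and Lemma \ref{lem:v} hold on $U$. Set $W=\Phi(U)$ and $W'=\Phi(U')=f(W)$.

\smallskip
\noindent{\bf Step 1. The conjugacy.}
Let $\omega$ be the form of Lemma \ref{lem:form}, and put $\tilde a=a\circ\Phi$ and $\eta=\Phi^*\omega$. On $D$ we have
\[
\eta=dx+\tilde a\,d\varphi=(1+\tilde a\,\partial\varphi)(dx+\sigma\,d\bar x),\qquad\text{where }\ \sigma=\frac{\tilde a\,v}{1+\tilde a\,\partial\varphi}.
\]
The function $\sigma$ is Borel, and since $|\tilde a|\leq 1$,
\begin{equation}\label{eq:sigma}
|\sigma|\leq\tfrac32\,|v|\leq\tfrac12 .
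\end{equation}
Extend $\sigma$ by $0$ outside $D$ and let $\psi=\psi^\sigma$. Then $d\psi$ is a multiple of $\eta$ almost everywhere on $D$. By \eqref{eq:g} and Lemma \ref{lem:form},
\[
g^*\eta=\Phi^*f^*\omega=(c\circ\Phi)\,\eta\quad\text{on } U.
\]
As the diffeomorphism $g^{-1}$ preserves null sets, $d(\psi\circ g)=g^*d\psi$ is a multiple of $\eta$ almost everywhere on $U$. In other words, the quasiconformal map $\psi\circ g$ solves the same Beltrami equation as $\psi$. By Theorem \ref{thm:MRMT} b),
\[
h=\psi\circ g\circ\psi^{-1}
\]
is a biholomorphism from $\Omega=\psi(U)$ to $\Omega'=\psi(U')$. It fixes $0$, and $\psi\circ\Phi^{-1}$ conjugates $f:W\to W'$ to $h$.

\smallskip
\noindent{\bf Step 2. The multiplier.}
For $r>0$, the map $\psi_r(x)=\psi(rx)/\psi(r)$ fixes $0$ and $1$ and has Beltrami coefficient $\sigma(rx)$. This coefficient tends to $0$ pointwise as $r\to0$, by \eqref{eq:sigma} and because $v$ is continuous with $v(0)=0$. By Theorem \ref{thm:MRMT} c), $\psi_r$ tends to the identity uniformly on compact sets. Since $g(r)/r\to\lambda$,
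\[
h'(0)=\lim_{r\to0}\frac{h(\psi(r))}{\psi(r)}=\lim_{r\to0}\frac{\psi(g(r))}{\psi(r)}=\lim_{r\to0}\psi_r\Big(\frac{g(r)}{r}\Big)=\lambda .
\]

\smallskip
\noindent{\bf Step 3. The set $\Lambda$.}
Let $X=\Phi^{-1}(\Lambda)\subset U$. From $\Lambda\subset f(\Lambda)$ we get $X\subset g(X)$, so Lemma \ref{lem:v} gives $\sup_X|v|\leq\rho\sup_X|v|$. Therefore $v=0$ on $X$, and by \eqref{eq:sigma} also $\sigma=0$ on $X$. Hence $\varphi$ and $\psi$ are both holomorphic on the interior of $X$. This means that the relative interior of $\Lambda$ is a complex curve, and that the conjugacy $(x,y)\mapsto\psi(x)$ is holomorphic on it.
\qed

\begin{remark}\label{rem:smooth}
If $\Wloc$ is of class $C^{1,\theta}$, $0<\theta<1$, then the conjugacy can be chosen to be a $C^{1,\theta}$ diffeomorphism near $0$. To see this, pick $\ell>1$ with $\rho\ell<1$. Since $\|df_0\|=1$, we can shrink $B$ so that $f$ is $\ell$-Lipschitz on $B$ and $(p,t)\mapsto m_p(t)$ is Lipschitz on $B\times\overline{\D}$. Let $\chi:\C^2\to[0,1]$ be a Lipschitz function supported in $B$ and equal to $1$ on a smaller ball around $0$. The contraction $a\mapsto\chi\, Ta$ satisfies $\Lip(\chi\, Ta)\leq C+\rho\ell\Lip(a)$ for a constant $C$, so it preserves the closed set $\{\Lip(a)\leq C/(1-\rho\ell)\}$. Its fixed point is therefore Lipschitz, and it solves \eqref{eq:a} on the smaller ball. With this choice of $a$, the coefficient $\sigma$ is $\theta$-H\"older near $0$. A quasiconformal map with a $\theta$-H\"older Beltrami coefficient is locally a $C^{1,\theta}$ diffeomorphism \cite[Chapter 15]{AIM}.
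\end{remark}

\section{Germs of $(\C^n,0)$}\label{sec:Cn}

Only the two lemmas of Section \ref{sec:form} need to be adapted. As in the usual proof of the Hartman--Grobman theorem \cite{Pu}, we treat the attracting and the repelling components in opposite directions of time.

Let $f$ be as in Theorem \ref{thm:B}. Using a Jordan form with small off-diagonal entries, choose linear coordinates $(x,y)\in\C\times\C^{n-1}$, $y=(y^s,y^u)$, in which
\[
df_0=\diag(\lambda,M),\qquad M=\diag(M_s,M_u),\qquad \|M_s\|,\ \|M_u^{-1}\|\leq\rho
\]
for some $\rho<1$. Here $\|\cdot\|$ is the Euclidean norm or its operator norm, and either block may be absent. Fix $\varepsilon>0$ with $\kappa=\rho+\varepsilon<1$, and note that $\rho(1+\varepsilon)\leq\kappa$.

We keep the notation of Section \ref{sec:form}. Now $a$, $t$, $\beta$ are row vectors, $\gamma$, $\varphi$, $v$ are column vectors, and $\delta$, $N$ are square matrices. The computations leading to \eqref{eq:a}, \eqref{eq:g}, and \eqref{eq:N} are valid as written. For a row or a column $t=(t^s,t^u)$ put $|t|=\max(\|t^s\|,\|t^u\|)$, and let $Q$ be the compact convex set of rows with $|t|\leq1$.

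\begin{lemma}\label{lem:form2}
Lemma \ref{lem:form} holds with a Borel function $a:\C^n\to Q$.
\end{lemma}

\begin{proof}
Write $m_p(t)=\lambda^{-1}tM+e_p(t)$. Since $e_0\equiv0$, we can choose $B$ so that for all $p\in B$ the map $e_p$ is defined on $Q$, bounded by $\varepsilon$, and $\varepsilon$-Lipschitz. With $q=f(p)$, Equation \eqref{eq:a} is equivalent to the system
\begin{align*}
a^s(p)&=\lambda^{-1}a^s(q)M_s+e^s_p(a(q)),\\
a^u(q)&=\lambda\big(a^u(p)-e^u_p(a(q))\big)M_u^{-1}.
\end{align*}
For a Borel function $a:\C^n\to Q$, define $(Ta)^s(p)$ for $p\in B$ by the first right-hand side, and $(Ta)^u(q)$ for $q\in f(B)$ by the second. This makes sense because $f:B\to f(B)$ is a homeomorphism of open sets. Put $(Ta)^s=0$ outside $B$ and $(Ta)^u=0$ outside $f(B)$. Then $|Ta|\leq\kappa$ and $\sup|Ta-Ta'|\leq\kappa\sup|a-a'|$. The fixed point of $T$ solves the system for every $p\in B$.
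\end{proof}

\begin{lemma}\label{lem:v2}
Let $U$ be a sufficiently small disk centered at $0$. Then $v$ vanishes on every set $X\subset U$ with $g(X)=X$. If the block $M_u$ is absent, it is enough that $X\subset g(X)$.
\end{lemma}

\begin{proof}
In \eqref{eq:N} we have $N(0)=M/\bar\lambda=\lambda M$. So on a small disk $U$ the function $v$ is bounded and $v\circ g=\lambda Mv+w$, with $|w|\leq\varepsilon|v|$. Let $S=\sup_X|v|$. For $x\in X$,
\begin{align*}
\|v^s(g(x))\|&=\|\lambda M_sv^s(x)+w^s(x)\|\leq\kappa S,\\
\|v^u(x)\|&=\big\|M_u^{-1}\big(v^u(g(x))-w^u(x)\big)\big\|\leq\kappa S,
\end{align*}
where only the second line uses $g(X)\subset X$. Since $X\subset g(X)$, we obtain $S\leq\kappa S$, so $S=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:B}.}
The product of a row $t$ and a column $w$ satisfies $|tw|\leq2|t||w|$. We therefore shrink $D$ until $|\partial\varphi|\leq1/6$ and $|v|\leq1/6$, so that \eqref{eq:sigma} becomes $|\sigma|\leq3|v|\leq1/2$. Choose $U$, $W$, $W'$ as in Section \ref{sec:proof}, with Lemmas \ref{lem:form2} and \ref{lem:v2} in place of Lemmas \ref{lem:form} and \ref{lem:v}. Steps 1 and 2 apply without any other change, and give the conjugacy and the equality $h'(0)=\lambda$.

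Since $f(Z)=Z$, the set $X=\Phi^{-1}(Z)$ satisfies $g(X)=X$. By Lemma \ref{lem:v2}, $v$ and hence $\sigma$ vanish on $X$, so $\varphi$ and $\psi$ are holomorphic on its interior, as in Step 3. If there are no repelling eigenvalues, the same argument applies to $X=\Phi^{-1}(\Lambda)$, which satisfies $X\subset g(X)$.
\qed

\end{document}
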